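# Projective modules over the real 3-sphere are free: a short proof using lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fasel's theorem that all finitely generated projective modules over the coordinate ring of the real 3-sphere are free. Topology removes the real zeros of a section, and the complex lines on the sphere deal with the remaining zeros. No Witt group and no group of unimodular rows is computed.

## 1. Introduction

Put
$$A=\mathbb R[x_0,x_1,x_2,x_3]/(x_0^2+x_1^2+x_2^2+x_3^2-1),\qquad X=\operatorname{Spec}A,\qquad S=X(\mathbb R).$$

**Theorem** (Fasel [F1]). *Every finitely generated projective $A$-module is free.*

**Previous work.** Fasel's proof is the only one I know of, and it remains the reference in recent work such as [L]. It combines symplectic cancellation with three computations.

1. $K_0(A)=\mathbb Z$. This is quoted from Swan's $K$-theory of quadrics [Sw].
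2. The group $Um_4(A)/E_4(A)$ is generated by $(x_0,x_1,x_2,x_3)$. This uses van der Kallen's group law and its cohomological description in [F2].
3. $W^2(A)=0$. This is the bulk of [F1]. It uses the Gersten–Witt complex, comparison with étale cohomology, and explicit cycles on several auxiliary quadrics.

Two of these computations have since been generalized. Das, Tikader and Zinna [DTZ] treat (2) through Euler class groups. Xie [X] computes all the Witt groups of real spheres from the Hermitian $K$-theory of projective quadrics. Both approaches rest on substantial theories.

**What is new.** The statement is Fasel's; the contribution is a proof that cites none of (1)–(3) and uses none of the theories just mentioned.

- In place of (2), we run the Euclidean algorithm on a line through each non-real zero (§4).
- In place of (3), we sweep a curve without real points along lines (§5). The resulting ruled surface gives an explicit Lagrangian (§6).

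A short proof of the classical fact (1) is included in §3. The only outside results are the general ones listed in §2 and routine commutative algebra.

**Borrowed ideas.** The use of symplectic forms and of quaternion multiplication comes from [F1]. Lemma 1 is a form of a lemma of Vaserstein [SV]. Describing a rank two module by an extension class is Serre's method. Sweeping a subvariety is modelled on Quillen's proof of Gersten's conjecture [Q]; see [GH] for an analogue for Witt groups. The module $W$ in §6 adapts the classical passage from linking forms to Lagrangians.

## 2. Tools

Projective modules are finitely generated. We use the following standard facts.

**(T) Topology.** Continuous functions on $S$ are uniform limits of polynomials. Maps $S\to\mathbb R^4\setminus0$ are classified up to homotopy by their degree, which is additive under pointwise quaternion multiplication. Real plane bundles on $S$ are trivial, since $\pi_2(GL_2(\mathbb R))=0$.

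**(B) Bertini.** Let a vector bundle of rank $r$ on a smooth real variety be generated by sections $p_1,\dots,p_N$, and let $\sigma$ be a section. There are arbitrarily small $\tau\in\mathbb R^N$ for which the zero scheme of $\sigma+\sum\tau_jp_j$ is empty or smooth of pure codimension $r$. (The total zero scheme is an affine bundle over the variety. Apply generic smoothness to its projection to $\mathbb A^N$.)

**(W) Witt's theorem** [W]. In the function field of a smooth integral real curve without real points, $-1$ is a sum of two squares.

**(G) Grothendieck groups** [K, Ch. II]. For a closed subscheme $Y'$ of a noetherian scheme $Y$, the sequence $G_0(Y')\to G_0(Y)\to G_0(Y\setminus Y')\to0$ is exact. For a noetherian ring $R$ we have $G_0(R[s])=G_0(R)$, and $K_0(R)=G_0(R)$ if $R$ is regular.

**(AB) Auslander–Buchsbaum.** A nonzero finite module over a regular local ring of dimension $d$ satisfies $\operatorname{pd}+\operatorname{depth}=d$.

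**Quaternions.** For a commutative $\mathbb R$-algebra $R$, identify $R^4$ with $\mathbb H\otimes R$, with basis $1,\mathbf i,\mathbf j,\mathbf k$. The scalar $i\in\mathbb C$ is distinct from $\mathbf i$. Put $x=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$. An $\mathbb R$-algebra map $A\to R$ is the same as a quaternion of norm $1$ over $R$, namely the image of $x$.

**Symplectic modules.** A symplectic module is a projective module $V$ with an alternating form $\omega$ that identifies $V$ with $V^*$. Write $H(U)=U\oplus U^*$ for the hyperbolic module, $H^n=H(A^n)$ and $H=H^1$. If $U\subset V$ is a totally isotropic direct summand, then
$$V\cong H(U)\perp U^\perp/U.\tag{2.1}$$
To see this, split the surjection $V\to U^*$, and correct the splitting by a map $U^*\to U$ so that its image is isotropic.

For a unimodular vector $v\in V$, put $Q(v)=v^\perp/Av$. Let $E_m(A)$ be the group generated by the elementary matrices.

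**Lemma 1.** *Give $A^m$ any symplectic form. If $v\in E_m(A)e_1$, then $Q(v)$ is isometric to $Q(e_1)$.*

*Proof.* If $\omega(v,y)=1$, then $Q(v)\cong\langle v,y\rangle^\perp\cong Q(y)$. Hence $Q(v)\cong Q(v')$ whenever some linear form takes the value $1$ on both $v$ and $v'$. If $g$ is invertible and $\varepsilon$ is an elementary matrix, the form $e_1^*g^{-1}$ takes the value $1$ on both $ge_1$ and $g\varepsilon e_1$. Now induct on the number of elementary factors. ∎

## 3. Stable freeness

**Lemma 2.** *Every projective $A$-module is stably free.*

*Proof.* Put $t=1-x_0$, and let $o$ be the point $(1,0,0,0)$. The successive differences in the chain $X\supset V(t)\supset V(t,x_1)\supset\{o\}$ are:

- an open subset of $\mathbb A^3_{\mathbb R}$, by stereographic projection;
- $\operatorname{Spec}D[x_1^{\pm1}]$, where $D=\mathbb R[\alpha,\beta]/(1+\alpha^2+\beta^2)$;
- $\operatorname{Spec}\mathbb C[x_2^{\pm1}]$.

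The Dedekind domain $D$ is principal, because each closed point is a pair of conjugate points and is cut out by the real line joining them. By (G), the group $G_0$ of each difference is generated by the structure sheaf. So $K_0(A)$ is generated by
$$[A],\quad[A/t],\quad[A/(t,x_1)],\quad[\kappa(o)].$$
The two middle classes vanish by their Koszul resolutions. So does the class of
$$(A\otimes\mathbb C)/(x_0+ix_1-1,\ x_2+ix_3)=\mathbb C[x_2],$$
since $A\otimes\mathbb C$ is free over $A$. The ring $A/(t,x_1)$ embeds in $\mathbb C[x_2]$ as $\mathbb R+x_2\mathbb C[x_2]$, with cokernel $\kappa(o)$. Thus $[\kappa(o)]=0$, and $K_0(A)=\mathbb Z[A]$. ∎

## 4. Cancellation

**Proposition 3.** *Let $v\in A^m$ be unimodular, with $m\ge4$. If $m=4$, assume that $v:S\to\mathbb R^4\setminus0$ has degree $0$. Then $v\in E_m(A)e_1$.*

*Proof.* Write $v=(a,c)$ with $a=(a_1,\dots,a_{m-1})$, and let $Y$ be the zero scheme of $a$. It suffices to make $Y$ empty by elementary operations, since then $v\sim(a,1)\sim e_1$.

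Replacing $a$ by $a+c\tau$, with $\tau\in\mathbb R^{m-1}$, is a product of elementary operations. The zeros of $a+c\tau$ lie in the open set $c\neq0$. By (B) on that set, an arbitrarily small $\tau$ makes $Y$ empty or smooth of codimension $m-1$. This settles $m\ge5$. Now let $m=4$.

*Step 1: removing the real zeros.* By (T), $v|_S$ is homotopic to the constant $e_1$. Lifting the homotopy through the fibration $SL_4(\mathbb R)\to\mathbb R^4\setminus0$ gives $v|_S=ge_1$, where $g:S\to SL_4(\mathbb R)$ is homotopic to the constant $1$. So $g$ is a product of maps uniformly close to $1$. By Gaussian elimination, $g$ is a product of elementary matrices with continuous entries.

Approximating these entries by polynomials gives $\varepsilon\in E_4(A)$ with $\varepsilon^{-1}v$ close to $e_1$ on $S$. We may therefore assume $a_1>0$ on $S$. After a small perturbation as above, $Y$ is finite and reduced and has no real points. It remains to delete one point $p$ from such a $Y$.

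*Step 2: a line through $p$.* Choose a complex point $z$ above $p$. Its real and imaginary parts are nonzero and orthogonal. After a real orthogonal change of coordinates, $z=(\mu,i\nu,0,0)$, with $\mu,\nu\in\mathbb R^\times$ and $\mu^2-\nu^2=1$. For real $\alpha>0$, define
$$\psi:A\to\mathbb C[s],\qquad x\mapsto\bigl(\mu-i\nu s,\ \ i\nu+\mu s,\ \ \alpha s,\ \ i\sqrt{1+\alpha^2}\,s\bigr).$$
The squares of the four entries add up to $1$. The image of $\psi$ contains $s$, and hence $i$, so $\psi$ is surjective.

The complex lines given by different $\alpha$ meet only at $z$. Choose $\alpha$ so that the line contains no other point of $Y(\mathbb C)$. Since $Y$ is reduced, the entries of $\psi(a)$ then generate the ideal $(s)$.

*Step 3: deleting $p$.* Let $J=\ker\psi$. By the Euclidean algorithm in $\mathbb C[s]$, lifted to $E_3(A)$, we may assume $\psi(a)=(0,0,s)$. This does not change $Y$.

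The conormal module $J/J^2$ is free of rank two over $\mathbb C[s]$. The elements $a_1,a_2\in J$ belong to a regular system of parameters at $p$, so they give a basis of $J/J^2$ modulo $s$. Every basis of $\mathbb C^2$ lifts to a basis of $\mathbb C[s]^2$. Hence, after adding elements of $a_3J$ to $a_1$ and $a_2$, we may assume that they generate $J/J^2$. Again $Y$ is unchanged.

The ideal $J/(a_1,a_2)$ is now idempotent, so
$$A/(a_1,a_2)=\mathbb C[s]\times B'$$
for some ring $B'$. Over $\mathbb C[s]$, elementary operations take the unimodular pair $(a_3,c)$ to $(1,0)$. Extend their multipliers by $0$ on $B'$ and lift them to $A$. The new $a_3$ equals $1$ on the first factor and is unchanged on the second. So the new zero scheme is $Y\setminus\{p\}$. ∎

**Corollary 4.**

(a) *Projective $A$-modules of rank different from $2$ are free.*

(b) *If $V$ is symplectic and $V\perp H\cong H^n$ with $n\ge2$, then $V\cong H^{n-1}$.*

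*Proof.* Realize $H^2$ as $\mathbb H\otimes A$ with the form $\omega(p,q)=\langle p,q\mathbf i\rangle$, where $\langle\ ,\ \rangle$ is the dot product. Left multiplication by $x$ is an isometry, and $\deg(x^dv)=d+\deg v$ for $d\in\mathbb Z$. By Proposition 3, every unimodular vector of $H^2$ is therefore carried into $E_4(A)e_1$ by an isometry. For $m\ge5$, every unimodular vector already lies in $E_m(A)e_1$.

(a) If $P\oplus A\cong A^m$ with $m\ge4$, then $P\cong A^m/Av$ for a unimodular $v$, so $P\cong A^{m-1}$. With Lemma 2, this handles all ranks $\ge3$. A stably free module has trivial determinant, which handles rank $1$.

(b) We have $V\cong Q(v)$ for a unimodular $v\in H^n$. By the first paragraph and Lemma 1, $Q(v)\cong Q(e_1)\cong H^{n-1}$. ∎

## 5. Sweeping a curve along lines

The next lemma extends the inclusion of a curve without real points to a finite map from a line bundle over that curve.

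**Lemma 5.** *Let $\operatorname{Spec}B\subset X$ be a smooth closed curve without real points. There are an invertible $B$-module $\mathfrak b$ and a finite homomorphism*
$$\varphi:A\to M=\operatorname{Sym}_B(\mathfrak b)$$
*whose composite with the augmentation $M\to B$ is the quotient map $A\to B$.*

*Proof.* We may treat the components separately, so let $B$ be a domain with fraction field $k$. Let $z\in\mathbb H\otimes B$ be the image of $x$. By (W), there are $\alpha,\beta\in k$ with $1+\alpha^2+\beta^2=0$. Put $n_0=\mathbf i+\alpha\mathbf j+\beta\mathbf k$. For every $h\in\mathbb H^\times$, the element $n=hn_0h^{-1}$ is a nonzero pure quaternion with $n^2=0$.

Only finitely many valuation rings $\mathcal O$ of $k/\mathbb R$ fail to contain $B$. Call them the places at infinity. We choose $h$ so that the following holds.

> $(*)$ For each place at infinity $\mathcal O$, there is $c\in k^\times$ such that $cn$ has all its coordinates in $\mathcal O$, but $czn$ does not.

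Given $\mathcal O$, with residue field $\kappa$, choose $b,c\in k^\times$ so that $bz$ and $cn_0$ have coordinates in $\mathcal O$ and nonzero reductions $\bar z,\bar n\in\mathbb H\otimes\kappa$. The coordinates of $z$ generate $B$, so $z$ has a pole and $b$ lies in the maximal ideal. Hence $(*)$ holds at $\mathcal O$ as soon as $\bar zh\bar n\ne0$.

The algebra $\mathbb H\otimes\kappa$ is simple and is spanned over $\kappa$ by $\mathbb H$. So the equation $\bar zh\bar n=0$ defines a proper real subspace of $\mathbb H$. Choose $h\neq0$ outside these finitely many subspaces.

Let $\mathfrak b\subset k$ be the fractional ideal generated by the coordinates of $zn\neq 0$. Put $M=B[\mathfrak bs]\subset k[s]$, and define
$$\varphi(x)=z(1+sn).$$
This quaternion has norm $1$ and reduces to $z$ at $s=0$.

Since $M$ is a finitely generated algebra, finiteness follows from integrality. So it suffices to show that every valuation ring $\mathcal V$ of $k(s)$ containing $\varphi(A)$ contains $M$.

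Suppose that $\mathcal V\cap k$ is a place at infinity, and take $c$ as in $(*)$. Since $n^2=0$, we have $czn=\varphi(x)\cdot cn$. The coordinates of $czn$ therefore lie in $\mathcal V\cap k$, contradicting $(*)$. Thus $B\subset\mathcal V$. Then $szn=\varphi(x)-z$ also has coordinates in $\mathcal V$, so $M\subset\mathcal V$. ∎

## 6. Rank two

Let $P$ be projective of rank two. By Corollary 4(a), it only remains to prove that $P$ is free. We construct a symplectic module that is hyperbolic and is also the sum of $P$ and a hyperbolic module.

**Step 1: a curve.** By (T), $P$ has a nowhere vanishing continuous section over $S$. Since $P$ is a summand of a free module, we can approximate this section by some $\sigma\in P$. By (B), we may assume that the zero scheme of $\sigma$ is empty or is a smooth curve without real points.

In the first case $P\cong A\oplus\det P$ is free. In the second case, write the curve as $\operatorname{Spec}B$, with $B=A/I$. Since $\det P\cong A$, the Koszul complex of $\sigma$ gives an exact sequence
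$$0\to A\xrightarrow{\ \sigma\ }P\to I\to0.$$
Dualizing it shows that $\operatorname{Ext}^1_A(I,A)\cong B$, generated by the class $\eta$ of this extension.

Take $\varphi:A\to M$ from Lemma 5, and let $\mathfrak a=\ker(M\to B)$. The ring $M$ is smooth of pure dimension two, $\mathfrak a$ is an invertible ideal, and $\varphi^{-1}(\mathfrak a)=I$.

**Step 2: duality on the ruled surface.** Let $K$ be the fraction field of $A$. A finite $M$-module $T$ is a torsion $A$-module. Put
$$T^\vee=\operatorname{Hom}_A(T,K/A)=\operatorname{Ext}^1_A(T,A),$$
where the identification pulls back the extension $0\to A\to K\to K/A\to0$.

By (AB), $T$ is projective over $M$ if and only if $\operatorname{pd}_AT\le1$. Indeed, both conditions say that $T$ has depth two at all closed points of its support. In particular, $M$ and $\mathfrak a$ have projective $A$-resolutions of length one. Dualizing the resolution of $\mathfrak a$ gives one of $\mathfrak a^\vee$, so $\mathfrak a^\vee$ is projective over $M$.

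It has rank one. To see this, localize at a height one prime $\mathfrak p$ of $A$ in the support of $M$. Then $M_{\mathfrak p}$ is a product of fields, and on each factor $\operatorname{Hom}(-,K/A_{\mathfrak p})$ preserves length.

The map $\varphi$ sends the sequence $0\to I\to A\to B\to0$ to the sequence $0\to\mathfrak a\to M\to B\to0$. So the $M$-linear connecting map of the second sequence factors as
$$\mathfrak a^\vee\xrightarrow{\ \varphi^*\ }\operatorname{Ext}^1_A(I,A)\xrightarrow{\ \sim\ }\operatorname{Ext}^2_A(B,A).$$
It is surjective because $\operatorname{Ext}^2_A(M,A)=0$. Hence $\varphi^*$ induces an isomorphism $\mathfrak a^\vee\otimes_MB\cong B\eta$.

Every invertible $M$-module is extended from $B$. Indeed, the generic fibres of $\operatorname{Spec}M\to\operatorname{Spec}B$ are affine lines, so every divisor is equivalent to a combination of fibres. It follows that $\mathfrak a^\vee$ is free of rank one over $M$. Scaling a generator by a unit of $B$, we obtain a generator
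$$\lambda:\mathfrak a\to K/A\qquad\text{with}\qquad\varphi^*\lambda=\eta.$$
The equality $\varphi^*\lambda=\eta$ gives
$$P\cong\{(a,y)\in I\oplus K:\ y\bmod A=\lambda(\varphi(a))\}.\tag{6.1}$$
Since $\mathfrak a$ is invertible and $\lambda$ is a basis of $\mathfrak a^\vee=\operatorname{Hom}_M(\mathfrak a,M^\vee)$, we also have an isomorphism
$$\mathfrak a\xrightarrow{\ \sim\ }M^\vee,\qquad u\mapsto\bigl(m\mapsto\lambda(um)\bigr).\tag{6.2}$$

**Step 3: a Lagrangian.** Choose a free $A$-module $F_1$ of finite rank $r\ge2$ mapping onto $\mathfrak a$. Extend this map to a surjection
$$\pi:F=Ae_0\oplus F_1\to M,\qquad\pi(e_0)=1.$$
Then $\pi^{-1}(\mathfrak a)=Ie_0\oplus F_1$. The kernel $L$ of $\pi$ is projective of rank $r+1$, so it is free by Corollary 4(a). Since $F/L$ is torsion, we may identify $L^*$ with $\{\xi\in\operatorname{Hom}_A(F,K):\xi(L)\subset A\}$.

Let $W$ be the module of pairs $(f,\xi)\in(Ie_0\oplus F_1)\oplus\operatorname{Hom}_A(F,K)$ such that
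$$\xi(g)\bmod A=\lambda\bigl(\pi(f)\pi(g)\bigr)\qquad\text{for all }g\in F.$$
Since $F$ is free, every $f\in Ie_0\oplus F_1$ occurs in such a pair. Since $M$ is commutative, the alternating form
$$\Omega\bigl((f,\xi),(f',\xi')\bigr)=\xi(f')-\xi'(f)$$
on $W$ takes its values in $A$. We compute $W$ in two ways.

*First, $W\cong H^{r+1}$.* If $(f,\xi)\in W$, then $\xi\in L^*$. Conversely, any $\xi\in L^*$ induces a map $M\to K/A$. By (6.2), this map is $m\mapsto\lambda(um)$ for a unique $u\in\mathfrak a$, and $(f,\xi)\in W$ exactly when $\pi(f)=u$. So we have an exact sequence
$$0\to L\xrightarrow{\ f\mapsto(f,0)\ }W\xrightarrow{\ (f,\xi)\mapsto\xi\ }L^*\to0.$$
The submodule $L$ is totally isotropic, and $\Omega$ induces the canonical pairing between $W/L=L^*$ and $L$. Hence $W$ is symplectic and $L^\perp=L$. By (2.1), $W\cong H(L)\cong H^{r+1}$.

*Second, $W\cong H^r\perp P$ for a symplectic form on $P$.* Consider the totally isotropic submodule
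$$U=\{(0,\xi):\xi\in F^*,\ \xi(e_0)=0\}\cong F_1^*.$$
Up to sign, the map $W\to U^*=F_1$ defined by $\Omega$ sends $(f,\xi)$ to the $F_1$-component of $f$. It is surjective, so $U$ is a direct summand. Its kernel $U^\perp$ consists of the pairs $(ae_0,\xi)\in W$ with $a\in I$. The map
$$(ae_0,\xi)\mapsto(a,\xi(e_0))$$
sends $U^\perp$ onto the module in (6.1), with kernel $U$. Thus $U^\perp/U\cong P$, and (2.1) gives the claim.

Therefore $P\perp H^r\cong H^{r+1}$. Applying Corollary 4(b) $r$ times gives $P\cong H$. So $P$ is free, and the Theorem is proved. ∎

## 7. Remark: Fasel's general criterion

The paper [F1] also gives a criterion for a noetherian ring $R$ of dimension three, which we take to have connected spectrum. It says that all rank two projective modules with trivial determinant are free if and only if $\widetilde K_0Sp(R)$ and $Um_4(R)/Sp_4(R)$ are trivial. We did not use this criterion. For completeness, here is Fasel's argument in the language of §2, where (2.1) and Lemma 1 hold over any commutative ring.

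The first condition says that every symplectic module $V$ satisfies $V\perp H^a\cong H^b$ for some $a,b$. The second says that $Q(v)\cong H$ for every unimodular $v\in H^2$. The rank two modules with trivial determinant are those that carry a symplectic form, and such a form is isometric to $H$ exactly when the module is free.

Suppose both conditions hold, and let $P$ be symplectic of rank two. By Bass's stable range theorem, $E_m(R)$ is transitive on unimodular vectors for $m\ge5$. So Lemma 1 reduces $P\perp H^a\cong H^{a+1}$ to $P\perp H\cong H^2$, and the second condition gives $P\cong H$.

Conversely, Serre's splitting theorem says that a projective module of rank greater than three has a unimodular element. By (2.1), every nonzero symplectic module is then $H^a\perp P$ with $P$ of rank two. If all such $P$ are free, both conditions follow.
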